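\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\NN}{\mathbb{N}}

\title{Short proofs for the density of monochromatic infinite paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeBiasio and McKenney proved that every $2$-coloring of the edges of $K_\NN$ contains a monochromatic path of upper density at least $3/4$, and a monochromatic path of strong upper density at least $2/3$. The second bound is tight, and its proof used the regularity and blow-up lemmas. We give short proofs of both theorems. The first follows from the pigeonhole principle and the formula for $1+2+\dots+2M$. The second needs only the theorems of Menger and Ramsey.
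\end{abstract}

\section{Introduction}

Let $K_\NN$ denote the complete graph whose vertices are the positive integers, and let $[n]=\{1,\dots,n\}$. A \emph{$2$-coloring} of a graph makes each edge red or blue. Ramsey's theorem \cite{Ram} gives a monochromatic infinite path in any $2$-coloring of $K_\NN$, and we are interested in how much of $\NN$ such a path can be made to cover. The finite question has a classical answer.

\begin{theorem}[Gerencs\'er, Gy\'arf\'as \cite{GG}]\label{thm:GG}
Any $2$-coloring of $K_n$ has a monochromatic path on more than $2n/3$ vertices.
\end{theorem}

Erd\H{o}s and Galvin \cite{EG} measured infinite paths in two ways.

\begin{definition}
Let $P=p_1p_2\dots$ be a path in $K_\NN$, and let $f(n)$ be the largest $m\ge 0$ for which $p_1,\dots,p_m\in[n]$. The \emph{upper density} and the \emph{strong upper density} of $P$ are
\[
\bar d(P)=\limsup_{n\to\infty}\frac{|V(P)\cap[n]|}{n}
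\qquad\text{and}\qquad
\bar d_s(P)=\limsup_{n\to\infty}\frac{f(n)}{n}.
\]
\end{definition}

They showed that one can always achieve $\bar d(P)\ge 2/3$, and that one can always achieve $\bar d_s(P)\ge 1/(3+\sqrt3)$. They also gave a coloring in which no monochromatic path has strong upper density above $2/3$. The two main theorems of DeBiasio and McKenney improve these lower bounds.

\begin{theorem}[DeBiasio, McKenney \cite{DM}]\label{thm:ud}
Any $2$-coloring of $K_\NN$ has a monochromatic path $P$ with $\bar d(P)\ge 3/4$.
\end{theorem}

\begin{theorem}[DeBiasio, McKenney \cite{DM}]\label{thm:sud}
Any $2$-coloring of $K_\NN$ has a monochromatic path $P$ with $\bar d_s(P)\ge 2/3$.
\end{theorem}

We give simpler proofs of both.

\subsection{Upper density}

The proof of Theorem \ref{thm:ud} in \cite{DM} combines a path partition theorem of Gy\'arf\'as and Lehel \cite{GL} with a density increment argument. Longer arguments have since raised the constant. Lo, Sanhueza-Matamala and Wang \cite{LSW} reached $(9+\sqrt{17})/16$ by analyzing an algorithm, and Corsten, DeBiasio, Lamaison and Lang \cite{CDLL} reached the optimal value $(12+\sqrt8)/17$ with the regularity lemma.

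Like all of these proofs, ours colors the vertices and links up finite path forests, a scheme that goes back to Rado \cite{Rado} and to \cite{EG}. As in \cite{DM}, we look for a red and a blue forest in one balanced bipartite graph. We replace the partition theorem by a greedy packing of complete bipartite graphs (such pieces are also used by Lamaison \cite{Lam}). The main simplification is that the whole increment argument becomes the averaging inequality \eqref{eq:avg}.

\subsection{Strong upper density}

The proof of Theorem \ref{thm:sud} in \cite{DM}, which is the only one we know of, has two stages. The first finds, in a $2$-colored $K_n$, a monochromatic \emph{connector}: a subgraph in which any two vertices are joined by a path on $(2/3-o(1))n$ vertices. It uses the regularity lemma, the blow-up lemma and a theorem of Gy\'arf\'as and S\'ark\"ozy \cite{GS}. The second stage links connectors lying in disjoint, rapidly growing intervals, with the help of a Hamiltonicity theorem of Las Vergnas.

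We keep the notion of a connector and shorten both stages. Lemma \ref{lem:connector} finds a connector directly, with an error of $O(1)$ in place of $o(n)$. Its proof adapts the idea behind Theorem \ref{thm:GG}, in which blue paths zigzag between a longest red path and the remaining vertices. We then take a connector in $(\sqrt n,n]$ for \emph{every} large $n$. Consecutive connectors must overlap, and this makes them easy to link. The use of Ramsey's theorem when their colors keep changing is taken from \cite{DM}.

\section{Notation and outline}

All intervals are sets of integers. A single vertex counts as a path, and a $u,v$-path is a path with endpoints $u$ and $v$. A red clique is a set of vertices spanning only red edges.

We use two textbook results (see \cite{Die}). \emph{Ramsey's theorem} says that a $2$-colored infinite complete graph has an infinite monochromatic complete subgraph. \emph{Menger's theorem} implies that if $A$ and $B$ are sets of at least $k$ vertices in a finite $k$-connected graph, then there are $k$ disjoint paths from $A$ to $B$, each meeting $A$ only in its first vertex and $B$ only in its last.

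Theorem \ref{thm:ud} is proved in Section \ref{sec:ud} and Theorem \ref{thm:sud} in Section \ref{sec:sud}. The two sections are independent. Section \ref{sec:end} contains some closing remarks.

\section{Upper density of paths}\label{sec:ud}

Suppose that the vertices of $K_\NN$, as well as the edges, are colored red and blue. A \emph{red path forest} is a finite family of disjoint finite paths whose edges and endpoints are all red. Blue path forests are defined in the same way.

\begin{lemma}\label{lem:forest}
For any such coloring and any $a,k\in\NN$, there are $n>a$ and a red or blue path forest which avoids $[a]$ and misses at most $(\frac14+\frac1k)n$ vertices of $[n]$.
\end{lemma}

\begin{proof}
If some color appears on only finitely many vertices, take $n$ large and use the vertices of the other color in $(a,n]$ as one-vertex paths. Otherwise, let $r_1<r_2<\cdots$ and $b_1<b_2<\cdots$ be the red and the blue vertices greater than $a$. These are distinct positive integers, so for every $M$,
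\begin{equation}\label{eq:avg}
\sum_{m=1}^M(r_m+b_m)\ \ge\ 1+2+\dots+2M\ =\ \sum_{m=1}^M(4m-1).
\end{equation}
Hence $r_m+b_m\ge 4m-1$ for infinitely many $m$. Fix such an $m$, large in terms of $a$ and $k$.

Let $N=k4^k$. Any $2$-colored $K_{N,N}$ contains a monochromatic $K_{k,k}$. Indeed, given $2k$ vertices on one side, some $k$ vertices on the other side send the same pattern of colors to them, and one color occurs at least $k$ times in that pattern. So in the complete bipartite graph between $\{r_1,\dots,r_m\}$ and $\{b_1,\dots,b_m\}$ we can greedily choose disjoint monochromatic copies of $K_{k,k}$, say $x$ red ones and $y$ blue ones, with $k(x+y)\ge m-N$.

Each red copy contains a path which has red endpoints and passes through $k-1$ blue vertices. Take these $x$ paths, and add all other red vertices of $(a,b_m]$ as one-vertex paths. This red path forest misses at most $a+m-(k-1)x$ vertices of $[b_m]$. Symmetrically, there is a blue path forest which misses at most $a+m-(k-1)y$ vertices of $[r_m]$. Both forests avoid $[a]$. Since $m$ is large, the two bounds add up to at most
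\[
\Big(1+\frac1k\Big)m+2a+N\ \le\ \Big(\frac14+\frac1k\Big)(4m-1)\ \le\ \Big(\frac14+\frac1k\Big)(b_m+r_m).
\]
Thus either the red forest works with $n=b_m$, or the blue forest works with $n=r_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ud}]
Recursively choose infinite sets $A_1\supseteq A_2\supseteq\cdots$ such that $v\notin A_v$ and all edges from $v$ to $A_v$ have the same color. Give $v$ that color. Then any two vertices of the same color have infinitely many common neighbors in that color.

We grow a red path and a blue path, both initially empty, keeping the endpoints of each path in its own color. At step $k$, choose $a\ge k$ larger than every vertex used so far, and take $n$ and a forest from Lemma \ref{lem:forest}. Append the paths of the forest one after another to our path of the same color. Each link is made through a common neighbor which is not yet used and not in the forest. The extended path contains at least $(\frac34-\frac1k)n$ vertices of $[n]$, where $n>k$. One of the two paths is extended infinitely often, and so it has upper density at least $3/4$.
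\end{proof}

\section{Strong upper density of paths}\label{sec:sud}

\subsection{General lemmas}

\begin{definition}[cf.\ \cite{DM}]
A finite graph $H$ with at least two vertices is an \emph{$\ell$-connector} if, for all distinct $u,v\in V(H)$, there is a $u,v$-path in $H$ on at least $\ell$ vertices.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $H$ be an $\ell$-connector, where $\ell\ge3$.
\begin{enumerate}
\item[(i)] If $|V(H)|<2\ell-1$, then $H$ is $2$-connected.
\item[(ii)] Any finite $2$-connected graph containing $H$ is an $\ell$-connector.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $v$ is a cut vertex, and let $u$ lie in a smallest component of $H-v$. Then every $u,v$-path has at most $(|V(H)|+1)/2<\ell$ vertices, a contradiction.

(ii) Given distinct $u$ and $v$, take two disjoint paths from $\{u,v\}$ to $V(H)$ by Menger's theorem, and join their last vertices by a path in $H$ on at least $\ell$ vertices.
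\end{proof}

The next lemma is a weak form of results of Bollob\'as and Gy\'arf\'as \cite{BG} and of Liu, Morris and Prince \cite{LMP}. We include the short proof.

\begin{lemma}\label{lem:kconn}
If $n\ge 3k^2+k$, then any $2$-coloring of $K_n$ has a monochromatic $k$-connected subgraph on at least $n-3k^2$ vertices.
\end{lemma}

\begin{proof}
Note that a complete bipartite graph with at least $k$ vertices on each side is $k$-connected. Suppose some $k$ vertices have red degree less than $3k$. Then they have at least $n-3k^2\ge k$ common blue neighbors, and we are done.

Otherwise, delete the fewer than $k$ vertices of red degree less than $3k$. The remaining red graph $G$ has minimum degree greater than $2k$. Either $G$ is $k$-connected, or $G-S$ is disconnected for some set $S$ with $|S|<k$. In the latter case every component of $G-S$ has more than $k$ vertices. So one component and the union of the others form the two sides of a blue $k$-connected complete bipartite graph on more than $n-2k$ vertices.
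\end{proof}

\subsection{Finding a connector}

\begin{lemma}\label{lem:connector}
If $n\ge500$, then any $2$-coloring of $K_n$ has a monochromatic $(2n/3-300)$-connector.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:kconn}, we may assume that the red graph $G$ induced on some set $V$ of $N\ge n-432$ vertices is $12$-connected. It suffices to find a monochromatic $(2N/3-6)$-connector. If $G$ is not one, then there are distinct $u,v\in V$ such that a longest $u,v$-path $P$ in $G$ has $p<2N/3$ vertices. We will find a blue connector.

We have $p\ge13$. Indeed, since $G$ has minimum degree at least $12$, it has a path on $12$ vertices which starts at $u$ and avoids $v$. This path can be continued to $v$, because deleting its first $11$ vertices leaves $G$ connected.

Put $m=\lfloor p/2\rfloor\ge6$ and $Y=V\setminus V(P)$, so that $|Y|>p/2\ge m$. Fix $m$ disjoint \emph{pairs} of consecutive vertices of $P$. The maximality of $P$ has two consequences.

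\begin{enumerate}
\item[(a)] \emph{If $y,y'\in Y$ are equal or joined by a red edge, then every pair contains a vertex which is joined in blue to both $y$ and $y'$.}

Otherwise both vertices of the pair have a red neighbor in $\{y,y'\}$. We could then lengthen $P$ by inserting one or both of $y,y'$ between them.

\item[(b)] \emph{Every red clique $Q\subseteq Y$ has at most $m-3$ vertices.}

Suppose $|Q|\ge m-2\ge4$. By Menger's theorem, $G$ has four disjoint paths from $Q$ to $V(P)$. Some two of their last vertices have at most $(p-4)/3\le(2m-3)/3<|Q|$ vertices of $P$ between them. We could lengthen $P$ by replacing this stretch with a detour which follows one of the two paths to $Q$, visits all of $Q$, and returns along the other.
\end{enumerate}

Let $H$ be the blue graph induced on $Y$ together with those vertices of $P$ that have at least two blue neighbors in $Y$. Let $s,t\in V(H)$ be distinct. We construct a long $s,t$-path in $H$. Choose distinct $s',t'\in Y$ such that $s'=s$ if $s\in Y$ and $ss'$ is blue otherwise, and likewise for $t'$. Discard any pair containing $s$ or $t$. At least $m-2$ pairs remain, and each will be used at most once.

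Partition $Y\setminus\{s',t'\}$ into as few blue paths as possible. Choosing one endpoint from each path gives a red clique, so by (b) there are at most $m-3$ paths. As $|Y|-2\ge m-3$, we may split them further to get exactly $m-3$ paths.

As long as there are at least three paths, take one endpoint from each of three of them, and take an unused pair. By (a) with $y=y'$, each of the three endpoints has a blue neighbor in the pair, so two of them have a common one. Merge the two corresponding paths through this neighbor. All endpoints are still in $Y$. After $m-5$ merges we have two paths $P_1,P_2$ and at least three unused pairs.

By (a), any two vertices of $Y$ are joined by a blue edge or have a common blue neighbor in every pair. So three pairs suffice to link $s',P_1,P_2,t'$, in this order, into one blue path. Adding $s$ and $t$ if necessary gives a blue $s,t$-path. Each vertex of $P$ in its interior has two blue neighbors in $Y$, so the path lies in $H$. Its number of vertices is at least
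\[
|Y|+m-5\ \ge\ N-\frac p2-6\ >\ \frac{2N}3-6.\qedhere
\]
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{thm:sud}]
Let $\ell_n=\frac23(n-\sqrt n)-300$, which is increasing in $n$. Since $\ell_n/n\to2/3$, it suffices to find a monochromatic infinite path with the following property.
\begin{itemize}
\item[($*$)] For infinitely many $n$, the first $\lceil\ell_n\rceil$ vertices of the path lie in $[n+1]$.
\end{itemize}
We consider only $n$ so large that $\ell_n\ge n/2+2$. For each such $n$, Lemma \ref{lem:connector} gives a monochromatic $\ell_n$-connector $H_n$ with vertices in $(\sqrt n,n]$. It is $2$-connected by Lemma \ref{lem:basic}(i). Moreover, $H_n$ and $H_{n+1}$ both lie in $[n+1]$ and each has at least $n/2+2$ vertices, so they share at least two vertices.

\medskip
Case 1: $H_n$ and $H_{n+1}$ have different colors for infinitely many $n$. Choose such values $n_1<n_2<\cdots$ so that the intervals $I_i=(\sqrt{n_i},n_i+1]$ are pairwise disjoint. Let $u_i,v_i$ be two common vertices of $H_{n_i}$ and $H_{n_i+1}$. Then $I_i$ contains both a red and a blue $u_i,v_i$-path on at least $\ell_{n_i}$ vertices. For $i<j$, give $\{i,j\}$ the color of the edge $v_iu_j$. By Ramsey's theorem, we may pass to a subsequence in which all these edges have the same color. The $u_i,v_i$-paths of that color, joined by the edges $v_iu_{i+1}$, form a path satisfying ($*$).

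\medskip
Case 2: For some $n_1$, all $H_n$ with $n\ge n_1$ have the same color, say red. Define $n_{i+1}=n_i^2$ and
\[
G_i=\bigcup_{n_i\le n\le n_{i+1}}H_n .
\]
The union of two $2$-connected graphs with two common vertices is $2$-connected. Hence $G_i$ is $2$-connected, and by Lemma \ref{lem:basic}(ii) it is an $\ell_{n_{i+1}}$-connector. The graphs $G_i$ and $G_{i+1}$ intersect. Since $V(G_i)\subseteq(\sqrt{n_i},n_{i+1}]$, the graphs $G_i$ and $G_j$ are disjoint when $|i-j|\ge2$.

For even $i$, let $P_i$ be a shortest path in $G_i$ from a vertex of $G_{i-1}$ to a vertex of $G_{i+1}$. These paths are pairwise disjoint, and their interiors avoid every $G_j$ with $j$ odd. For odd $i\ge3$, let $P_i$ be a path in $G_i$ on at least $\ell_{n_{i+1}}$ vertices from the last vertex of $P_{i-1}$ to the first vertex of $P_{i+1}$. Then $P_2P_3P_4\cdots$ is a red path. For odd $i\ge3$, its initial segment $P_2\cdots P_i$ lies in $[n_{i+1}]$ and has at least $\ell_{n_{i+1}}$ vertices, so ($*$) holds.
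\end{proof}

\section{Open problems and concluding remarks}\label{sec:end}

Lemma \ref{lem:connector} is best possible up to the additive constant, because the bound $2n/3$ is already tight for a single monochromatic path \cite{GG}. We have not tried to optimize that constant.

\begin{problem}
Find the largest $\ell=\ell(n)$ such that any $2$-coloring of $K_n$ has a monochromatic $\ell$-connector.
\end{problem}

The proof in Section \ref{sec:ud} gives the constant $3/4$ of \cite{DM}, and not the optimal constant of \cite{CDLL}. It would be interesting to have an equally short proof of the latter.

\end{document}
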